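\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bsig}{\bm{\sigma}}

\begin{document}
\title{On the Limits of Linear-Optical Bell Measurements With Unentangled Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how fast a static linear-optical circuit can approach a complete Bell measurement when it is assisted by $k$ unentangled single photons. The known bound for this resource assumes that the interferometer never mixes the two polarizations. We remove that assumption. For every interferometer, on any number of modes, both unambiguous Bell discrimination and exact heralded teleportation fail with probability at least $(1-o(1))/\sqrt{\pi k}$. For teleportation, a known Fourier circuit comes within a factor $\sqrt2$ of this limit, and we prove that it is asymptotically optimal among all analyzers with the usual two-arm layout. We also show that the smallest error probability in identifying a Bell state is $\Theta(1/k)$, and that the largest mutual information is $2-\Theta((\log k)/k)$ bits. More generally, if the ancilla is entangled only within blocks of at most $b$ photons, the optimal failure probability of teleportation is $\Theta(1/\sqrt{kb})$, uniformly over $1\le b\le k$. The lower bounds come from a weighted photon count that is adapted to the interferometer. A volume identity for the Pauli operators shows that the response of this count to the input qubit is the same for all interferometers, whereas its fluctuation is limited by the ancilla.
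\end{abstract}

\begin{IEEEkeywords}
Bell measurement, linear optics, boosted fusion, teleportation, entanglement depth, permanent.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{B}{ell} measurements are the entangling step in teleportation \cite{bennett}, in entanglement swapping, and in fusion-based quantum computing \cite{fbqc}. For photonic qubits they are usually built from beam splitters, phase shifters and photon counters. Such a device cannot identify the four Bell states perfectly \cite{lcs}, and without ancilla photons its probability of unambiguous success is at most $1/2$ \cite{cl}. Feed-forward can raise this probability \cite{klm}, but it needs fast switching and optical storage. It is therefore important to know what a \emph{static} circuit can achieve.

Static circuits that exceed $1/2$ use ancillas of two kinds. The first kind is entangled. With $k$ photons in Greenberger--Horne--Zeilinger (GHZ) states of increasing size, Grice's circuit fails with probability $1/(k+2)$ \cite{grice}, although these states are hard to prepare. The second kind consists of unentangled single photons. Ewert and van Loock reached a success probability of $3/4$ with four such photons and $25/32$ with twelve, and pointed out that no limit for this resource was known \cite{evl}. A version of their scheme has been demonstrated \cite{bayerbach}. Yamazaki, Ikuta and Yamamoto extended it to a family of Fourier circuits \cite{yiy}. In that family the unambiguous success probability peaks at $403/512$, while the measurement itself becomes maximally entangling as $k$ grows.

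Much less is known about converses. The closest earlier work is that of Olivo and Grosshans \cite{og}. They bounded the failure probability through the distribution of the number of horizontally polarized ancilla photons. For $k$ single photons paired on beam splitters, their bound is asymptotic to $1/\sqrt{\pi k}$. The argument requires a polarization-preserving interferometer, and they examined general interferometers numerically for small $k$. Smith and Kaplan maximized the mutual information numerically and found $1.5$, $1.625$ and $1.75$ bits for $k=0,2,4$ \cite{sk}. They suggested that a near-perfect measurement might be possible from $k=8$ on, and left the true upper bound open. We are not aware of a published quantitative bound that covers all interferometers with $k$ single photons.

The obstacle is that a general interferometer preserves no photon count that can be named in advance, and its individual output amplitudes are permanents of large matrices. This leaves two questions:
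\begin{itemize}
\item How does the best achievable performance depend on the number of ancilla photons and on their entanglement?
\item Can an interferometer that mixes polarizations beat the limit $1/\sqrt{\pi k}$ for single photons?
\end{itemize}

For the first question, we prove that the optimal failure probability of exact teleportation is of order $1/\sqrt{kb}$, where $b$ is the largest number of photons in an entangled block. The converse also applies to unambiguous discrimination. It uses a photon count whose weights are read off the interferometer. The principle that a measurement is limited by the fluctuation of an additive quantity in the apparatus is familiar from the Wigner--Araki--Yanase theorem \cite{ozawa}. Our contribution is to find such a quantity for every interferometer. The matching circuit combines the constructions of \cite{evl} and \cite{yiy}.

The answer to the second question is no. We prove a central limit theorem for weighted photon counts that is uniform over interferometers, and deduce the bound $(1-o(1))/\sqrt{\pi k}$ in full generality. We also find the orders of the optimal error probability and of the optimal information loss. Two matters are not settled here. We do not decide whether the probability of \emph{unambiguous} success can tend to one with single photons, and for general layouts a factor $\sqrt2$ remains between our bounds for teleportation.

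Sec.~\ref{sec2} describes the model and the metrics. Sec.~\ref{sec3} treats ancillas of bounded entanglement depth, Sec.~\ref{sec4} treats single photons, and Sec.~\ref{sec5} gives conclusions. The longer proofs are in the appendices.

\emph{Notations}: Vectors and matrices are set in bold, and $(\cdot)^T$ and $(\cdot)^H$ denote the transpose and the conjugate transpose. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The Pauli matrices are $\bsig_1,\bsig_2,\bsig_3$, and $\ii=\sqrt{-1}$. The binary entropy function is $h$, and logarithms in entropies have base two. All $o(1)$ terms refer to $k\to\infty$.

\section{System Model and Performance Metrics}\label{sec2}
\subsection{Static Bell Analyzers}
\subsubsection{Signal and Ancilla}
There are $m$ optical modes with annihilation operators $a_1,\dots,a_m$, and $m$ is arbitrary. Qubit $A$ is one photon in modes $1,2$, and qubit $B$ is one photon in modes $3,4$. The basis states of each qubit are called $H$ and $V$. The Bell states are
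\begin{equation}
\Phi^\pm=\frac{HH\pm VV}{\sqrt2},\qquad \Psi^\pm=\frac{HV\pm VH}{\sqrt2}.
\end{equation}
The other modes hold a pure ancilla state $|\chi\rangle$ with a definite number of photons.

\begin{definition}[Depth]
The ancilla has depth $b$ if its modes can be partitioned into blocks such that $|\chi\rangle$ is a product over the blocks, and each factor has a definite photon number that is at most $b$.
\end{definition}

After a change of modes, an ancilla of depth one has the form $|1,\dots,1,0,\dots,0\rangle$. This is the case of unentangled single photons.

\subsubsection{Interferometer and Detectors}
For an $m\times m$ matrix $\bW$, put
\begin{equation}
\Gamma(\bW)=\sum_{i,j}W_{ij}\,a_i^\dagger a_j .
\end{equation}
A static interferometer followed by ideal photon counters is described by an orthonormal basis $\mathbf u_1,\dots,\mathbf u_m$ of $\mathbb C^m$. Detector $\ell$ measures $n_\ell=\Gamma(\mathbf u_\ell\mathbf u_\ell^H)$, and the outcome is $\bn=(n_1,\dots,n_m)$. We call the ancilla together with this basis an \emph{analyzer}. No restriction is placed on the basis, except in Sec.~\ref{twoarm}, which concerns the layout used in \cite{evl,yiy}.

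\begin{definition}[Two-Arm Analyzer]
A two-arm analyzer first mixes $A$ and $B$ on a balanced, polarization-independent beam splitter. Each of the two output ports then enters its own arbitrary interferometer, with its own ancilla and detectors.
\end{definition}

\subsection{Performance Metrics}
\subsubsection{Preliminaries}
Let $|\bn\rangle$ be the joint eigenvector of the counts. Define $\bmu_\bn\in\mathbb C^2\otimes\mathbb C^2$ by $\bmu_\bn^H\psi=\langle\bn|\psi\otimes\chi\rangle$ for all two-qubit states $\psi$. Then $\sum_\bn\bmu_\bn\bmu_\bn^H=\bI$. Expectations over outcomes always refer to a maximally mixed input, for which $\bn$ has probability $p(\bn)=\|\bmu_\bn\|^2/4$. The Bloch vector $\br=\br(\bn)\in\mathbb R^3$ of an outcome has entries
\begin{equation}
r_p=\frac{\bmu_\bn^H(\bsig_p\otimes\bI)\bmu_\bn}{\|\bmu_\bn\|^2},\qquad p=1,2,3.
\end{equation}
It satisfies $\|\br\|\le1$, and it vanishes exactly when $\bmu_\bn$ is maximally entangled. For any function $F$ of the counts,
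\begin{equation}\label{basic}
\E[r_pF]=\tfrac14\Tr\big[(\bsig_p\otimes\bI)\,\langle\chi|F|\chi\rangle\big],
\end{equation}
where $\langle\chi|F|\chi\rangle=\sum_\bn F(\bn)\bmu_\bn\bmu_\bn^H$ is the compression of $F$ to the two-qubit space. In particular $\E\br=\mathbf 0$. We define the \emph{imbalance} of the analyzer as
\begin{equation}
\beta=\E\|\br\|.
\end{equation}

\subsubsection{Discrimination}
Suppose that the input is a uniformly random Bell state. We write $P_{\rm amb}$ for the probability of an outcome that is compatible with more than one Bell state. This is the failure probability of unambiguous discrimination. We write $P_{\rm err}$ for the error probability of the best guess, and $\Delta$ for the conditional entropy of the Bell label given $\bn$. The mutual information is thus $2-\Delta$ bits.

\subsubsection{Teleportation}
Suppose instead that $A$ is in an unknown state, and that $B$ shares $\Phi^+$ with a remote qubit. The receiver learns $\bn$ and may apply any local operation, including a filter. It must then either output the unknown state exactly or declare failure. We write $P_{\rm tel}$ for the least possible failure probability.

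All four metrics are controlled by $\br$.

\begin{proposition}\label{prop_metrics}
Every analyzer satisfies
\begin{align}
&P_{\rm amb}\ge P_{\rm tel}=\beta,\qquad P_{\rm err}\ge\tfrac14\E\|\br\|^2,\\
&\Delta\ge h\Big(\frac{1-\sqrt{1-\beta^2}}{2}\Big).
\end{align}
\end{proposition}
\begin{proof}
See Appendix~\ref{app_metrics}.
\end{proof}

We let $P^\star_{\rm tel}(k,b)$ be the infimum of $P_{\rm tel}$ over all analyzers with at most $k$ ancilla photons and depth $b$. For depth one we write $P^\star_{\rm tel}(k)$, and we define $P^\star_{\rm amb}(k)$, $P^\star_{\rm err}(k)$ and $\Delta^\star(k)$ in the same way. A spare photon can be sent directly to a detector of its own, so in these four quantities we may assume exactly $k$ photons.

\section{Analyzers With Ancillas of Bounded Depth}\label{sec3}
This section bounds $\beta$ from below for an arbitrary analyzer, and then gives circuits that meet the bound up to a constant factor.

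\subsection{Main Results}
Let $\mathbf x_\ell\in\mathbb C^2$ consist of the first two entries of $\mathbf u_\ell$. Fix a set $\mathcal R$ of detectors. Unless stated otherwise, $\mathcal R$ contains all of them. We give detector $\ell$ the weight $\mathbf w_\ell\in\mathbb R^3$ with entries
\begin{equation}
w_{\ell p}=\frac{\mathbf x_\ell^H\bsig_p\mathbf x_\ell}{\|\mathbf x_\ell\|^2}
\end{equation}
if $\ell\in\mathcal R$ and $\mathbf x_\ell\ne\mathbf 0$, and the weight $\mathbf 0$ otherwise. The weighted count is $\bff=\sum_\ell n_\ell\mathbf w_\ell$. Its entries are
\begin{equation}
f_p=\Gamma(\bW_p),\qquad \bW_p=\sum_\ell w_{\ell p}\mathbf u_\ell\mathbf u_\ell^H .
\end{equation}
For $\bth\in\mathbb R^3$ put $\bW_{\bth}=\sum_p\theta_p\bW_p$. Put also $\mathbf P_{\mathcal R}=\sum_{\ell\in\mathcal R}\mathbf u_\ell\mathbf u_\ell^H$. The superscripts $A$, $B$ and ``anc'' denote the diagonal blocks of a matrix on the corresponding modes.

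\begin{proposition}[Invariance of the Response]\label{prop_inv}
We have $\sum_p\bW_p^2\preceq\mathbf P_{\mathcal R}$ and $\|\bW_{\bth}\|\le\|\bth\|$. The matrix $\bS=\E[\br\bff^T]$ is positive semidefinite, and
\begin{equation}\label{Sformula}
S_{pq}=\tfrac12\Tr(\bsig_p\bW_q^A),\qquad \Tr\bS=\tfrac12\sum_{\ell\in\mathcal R}\|\mathbf x_\ell\|^2 .
\end{equation}
If $\mathcal R$ contains all detectors, then $\Tr\bS=1$ for every analyzer.
\end{proposition}
\begin{proof}
Every $\mathbf x\in\mathbb C^2$ satisfies $\sum_p(\mathbf x^H\bsig_p\mathbf x)^2=\|\mathbf x\|^4$. This is the volume identity for ambiguity functions in dimension two; see, e.g., \cite[Prop.~1]{zhang}. Hence every nonzero weight is a unit vector, which gives the first two claims.

The terms of $\Gamma(\bW)$ that move a photon into or out of $A$ or $B$ vanish under compression to the two-qubit space. Therefore $\langle\chi|\Gamma(\bW)|\chi\rangle$ equals $\bW^A\otimes\bI+\bI\otimes\bW^B$ plus a multiple of the identity. By \eqref{basic},
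\[
S_{pq}=\tfrac12\Tr(\bsig_p\bW_q^A)=\tfrac12\sum_\ell\|\mathbf x_\ell\|^2w_{\ell p}w_{\ell q}.
\]
This gives positivity and \eqref{Sformula}. Finally, $\sum_\ell\mathbf x_\ell\mathbf x_\ell^H=\bI$ when the sum runs over all detectors.
\end{proof}

Thus the Bloch vector is correlated with $\bff$ by a fixed amount. We next describe this correlation in the Fourier domain. Define
\begin{equation}
\varphi(\bth)=\langle\chi|e^{\ii\Gamma(\bW_{\bth}^{\rm anc})}|\chi\rangle .
\end{equation}
We also need two parameters of the ancilla alone:
\begin{equation}
\lambda=\max_{\|\mathbf v\|=1}\langle\chi|\Gamma(\mathbf v\mathbf v^H)|\chi\rangle,\quad
\mathcal V=\max_{\|\bW\|\le1}\Var_\chi\Gamma(\bW).
\end{equation}
Here $\mathbf v$ and the Hermitian matrix $\bW$ are supported on the ancilla modes.

\begin{proposition}\label{prop_char}
For every $\bth\in\mathbb R^3$,
\begin{equation}\label{char}
\big\|\E[\br\,e^{\ii\bth^T\bff}]-\ii\varphi(\bth)\bS\bth\big\|\le(3+4\lambda)\|\bth\|^2 .
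\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app_char}.
\end{proof}

The right-hand side of \eqref{char} involves the occupation of one mode, and not the total number of photons. This is why unentangled ancillas obey a stronger bound than entangled ones.

\begin{thm}\label{thm_general}
Every analyzer satisfies
\begin{equation}\label{general}
P_{\rm amb}\ge P_{\rm tel}\ge\frac{1}{12(\sqrt{\mathcal V}+48\lambda+36)} .
\end{equation}
\end{thm}
\begin{proof}
By Proposition~\ref{prop_inv}, $\bS$ has a unit eigenvector $\mathbf e$ with eigenvalue at least $1/3$. Take $\bth=t\mathbf e$ with $t=1/(\sqrt{\mathcal V}+48\lambda+36)$. The inequality $\cos x\ge1-x^2/2$, applied to the centered observable, gives $|\varphi(\bth)|\ge1-t^2\mathcal V/2\ge1/2$. Also $(3+4\lambda)t\le1/12$. Hence \eqref{char} yields
\[
\beta\ge\big\|\E[\br\,e^{\ii\bth^T\bff}]\big\|\ge\frac t6-\frac t{12}=\frac t{12}.
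\]
Now apply Proposition~\ref{prop_metrics}.
\end{proof}

The next estimate is an optical counterpart of the bounds on Fisher information in terms of entanglement depth \cite{hyllus,toth}.

\begin{proposition}\label{prop_depth}
An ancilla of depth $b$ with at most $k$ photons has $\lambda\le b$ and $\mathcal V\le k(2b+1)$.
\end{proposition}
\begin{proof}
Let block $j$ hold $k_j$ photons. The one-body density matrix, with entries $\langle\chi|a_{i'}^\dagger a_i|\chi\rangle$ in position $(i,i')$, is block diagonal. Its blocks $\bm\gamma_j$ are positive semidefinite with trace $k_j\le b$. Thus $\lambda\le b$.

Split $\bW$ into blocks $\bW_{jl}$. Consider the centered vectors $(\Gamma(\bW_{jj})-\langle\Gamma(\bW_{jj})\rangle)|\chi\rangle$ and the vectors $\Gamma(\bW_{jl})|\chi\rangle$ with $j\ne l$. They are mutually orthogonal. Among the centered vectors this follows from the product structure, and any other two of the vectors differ in the photon number of some block. The centered vectors have squared norms at most $k_j^2$, with sum at most $kb$. The others have squared norms
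\[
\Tr\big[\bW_{jl}^H(\bI+\bm\gamma_j)\bW_{jl}\bm\gamma_l\big]\le(1+b)\Tr\big[\bW_{jl}^H\bW_{jl}\bm\gamma_l\big].
\]
Since $\sum_j\bW_{jl}^H\bW_{jl}\preceq\bI$, their sum is at most $(1+b)k$.
\end{proof}

\subsection{Case Study}\label{case}
We now describe a family of two-arm analyzers indexed by integers $L\ge0$ and $N\ge1$. Put $M=2^L$.

Each arm has $MN$ \emph{sites} $(s,t)\in\mathbb Z_2^L\times\mathbb Z_N$, and each site has an $H$ mode and a $V$ mode. We identify $s$ with an integer in $[0,M)$ through its binary digits, and we call the sites with a fixed $t$ a \emph{row}. The output of the first beam splitter enters site $(0,0)$. For a set $\mathcal B$ of sites, let
\begin{equation}
|\Upsilon_{\mathcal B}\rangle=\frac{|2,0\rangle^{\otimes\mathcal B}+|0,2\rangle^{\otimes\mathcal B}}{\sqrt2},
\end{equation}
where the two entries count the $H$ and $V$ photons of a site. The ancilla of the arm is the product of these states over the following blocks:
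\begin{itemize}
\item the sets $\{(s,0):2^{j-1}\le s<2^j\}$, for $1\le j\le L$;
\item each of the rows $t=1,\dots,N-1$.
\end{itemize}
The interferometer of the arm applies the Fourier transform of $\mathbb Z_2^L\times\mathbb Z_N$ to the site index, separately in each polarization.

\begin{proposition}\label{prop_circuit}
This analyzer has $4(MN-1)$ ancilla photons and depth $2M$. If $\Sigma_N$ is a sum of $N$ independent uniform signs, then
\begin{equation}\label{circuit}
P_{\rm tel}=\frac{\E|\Sigma_N|}{2MN}\le\frac1{2M\sqrt N},\qquad P_{\rm err}=\frac1{4MN}.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app_circuit}.
\end{proof}

\textbf{Remark 1}. For $N=1$ this is the ladder of \cite{evl}, which adapts that of \cite{grice}. For $L=0$ it is the Fourier circuit of \cite{yiy}, which acts as a symmetry test against copies of one state, as in \cite{chabaud}. When $L=0$, every block is obtained from two single photons on a beam splitter. These beam splitters can be absorbed into the interferometer, so the analyzer then has depth one.

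Together, the converse and the circuit answer the first question.

\begin{thm}\label{thm_depth}
For all integers $1\le b\le k$,
\begin{equation}
\frac1{1030\sqrt{kb}}\le P^\star_{\rm tel}(k,b)\le\frac4{\sqrt{kb}} .
\end{equation}
The lower bound also holds for unambiguous discrimination.
\end{thm}
\begin{proof}
By Proposition~\ref{prop_depth}, the denominator in \eqref{general} is at most $12(\sqrt3+84)\sqrt{kb}<1030\sqrt{kb}$.

For $b\le3$, take $L=0$ and $N=\lfloor k/4\rfloor+1$. Then \eqref{circuit} gives $P_{\rm tel}\le1/\sqrt k\le\sqrt3/\sqrt{kb}$. For $b\ge4$, let $M$ be the largest power of two with $4M\le b$, and let $N=\lfloor k/(4M)\rfloor\ge1$. The circuit has at most $k$ photons and depth $b$. Since $M>b/8$ and $N\ge k/(8M)$, we get $P_{\rm tel}\le\sqrt{2/(Mk)}\le4/\sqrt{kb}$.
\end{proof}

\textbf{Remark 2}. At a fixed depth $b$, a failure probability $\varepsilon$ therefore costs $\Omega(1/(b\varepsilon^2))$ ancilla photons. The rate $1/k$ of Grice's circuit can be reached only if a single entangled block contains a constant fraction of the $k$ photons.

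\section{Analyzers With Unentangled Single Photons}\label{sec4}
We now take $|\chi\rangle$ to consist of $k$ single photons in a set $\mathcal O$ of modes, so that $\lambda=1$. Our aim is to obtain the constant $1/\sqrt\pi$.

\subsection{Main Results}
In any state with one photon in each mode of a set $\mathcal O$ and none elsewhere, $\Gamma(\bW)$ has mean $\sum_{i\in\mathcal O}W_{ii}$. For $i\in\mathcal O$ and $j\ne i$, the operators $a_j^\dagger a_i$ send this state to mutually orthogonal vectors. Their squared norms are $2$ if $j\in\mathcal O$ and $1$ otherwise. For Hermitian $\bW$ it follows that
\begin{align}
\Var\Gamma(\bW)&=\sum_{i\in\mathcal O}\big[(\bW^2)_{ii}-W_{ii}^2\big]+\sum_{\substack{i,j\in\mathcal O\\ i\ne j}}|W_{ij}|^2\label{varexact}\\
&\le2\sum_{i\in\mathcal O}\big[(\bW^2)_{ii}-W_{ii}^2\big].\label{varbound}
\end{align}
On the scale $\sqrt k$, these two moments determine the distribution.

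\begin{proposition}\label{prop_clt}
Let $\bW$ be Hermitian on the ancilla modes with $\|\bW\|\le1$. Let $g$ and $v$ be the mean and variance of $\Gamma(\bW)$ in $|\chi\rangle$. For each fixed $\tau\in\mathbb R$,
\begin{equation}
\langle\chi|e^{\ii\tau(\Gamma(\bW)-g)/\sqrt k}|\chi\rangle=e^{-\tau^2v/(2k)}+o(1),
\end{equation}
uniformly in $\bW$ and in the number of modes.
\end{proposition}
\begin{proof}
See Appendix~\ref{app_clt}.
\end{proof}

For a set $\mathcal R$ of detectors and its weighted count $\bff$, define
\begin{equation}
\beta_{\mathcal R}=\E\big\|\E[\br\mid\bff]\big\|\le\beta,\qquad \kappa_{\mathcal R}=\sum_{i\in\mathcal O}(\mathbf P_{\mathcal R})_{ii}.
\end{equation}
The quantity $\kappa_{\mathcal R}$ is the mean number of ancilla photons that reach $\mathcal R$.

\begin{proposition}\label{prop_sharp}
Consider any sequence of single-photon analyzers and detector sets with $k\to\infty$, $\Tr\bS=s>0$ fixed, and $\kappa_{\mathcal R}/k\to\rho$. Then
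\begin{equation}
\liminf\sqrt k\,\beta_{\mathcal R}\ge\frac s{\sqrt{\pi\rho}},
\end{equation}
where the right-hand side is $+\infty$ if $\rho=0$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app_sharp}.
\end{proof}

We can now answer the second question.

\begin{thm}\label{thm_single}
Over all static interferometers with $k$ unentangled single photons,
\begin{align}
P^\star_{\rm amb}(k)\ge P^\star_{\rm tel}(k)&\ge\frac{1-o(1)}{\sqrt{\pi k}},\label{main1}\\
\Delta^\star(k)&\ge(1-o(1))\frac{\log k}{4\pi k},\label{main2}\\
P^\star_{\rm err}(k)&\ge\frac1{8(k+2)}\quad\text{for every }k.\label{main3}
\end{align}
\end{thm}
\begin{proof}
Let $\mathcal R$ contain all detectors. Then $s=\rho=1$, and Proposition~\ref{prop_sharp} applies to every sequence of analyzers. With Proposition~\ref{prop_metrics}, this gives \eqref{main1}. It also gives \eqref{main2}, because the entropy bound in Proposition~\ref{prop_metrics} is increasing in $\beta$ and is asymptotic to $(\beta^2/4)\log(1/\beta^2)$ as $\beta\to0$.

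For \eqref{main3}, we use $\E\br=\mathbf 0$ and the Cauchy--Schwarz inequality:
\begin{equation}\label{cs}
1=(\Tr\bS)^2=\big(\E[\br^T(\bff-\E\bff)]\big)^2\le\E\|\br\|^2\sum_p\Var f_p .
\end{equation}
The maximally mixed input is obtained by placing the signal photons in independent uniform modes $i\in\{1,2\}$ and $j\in\{3,4\}$. Given $i$ and $j$, the state consists of $k+2$ single photons, so \eqref{varbound} bounds the conditional variance of $f_p$. The conditional mean is $(\bW_p)_{ii}+(\bW_p)_{jj}$ plus a constant. Its variance is at most $\E[(\bW_p)_{ii}^2+(\bW_p)_{jj}^2]$, which is absorbed by the negative terms in \eqref{varbound}. Therefore
\[
\sum_p\Var f_p\le2\,\E\sum_{l\in\mathcal O\cup\{i,j\}}\Big(\sum_p\bW_p^2\Big)_{ll}\le2(k+2).
\]
Substituting this into \eqref{cs} and using Proposition~\ref{prop_metrics} proves \eqref{main3}.
\end{proof}

\subsection{Case Study}
Consider the Fourier circuit of \cite{yiy}, that is, $L=0$ and $N=\lfloor k/4\rfloor+1$ in Sec.~\ref{case}. Since $\E|\Sigma_N|\sim\sqrt{2N/\pi}$, Proposition~\ref{prop_circuit} gives
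\begin{equation}\label{fourier}
P_{\rm tel}=(1+o(1))\sqrt{\frac2{\pi k}},\qquad P_{\rm err}\le\frac1{k+1}.
\end{equation}
Fano's inequality, $\Delta\le h(P_{\rm err})+P_{\rm err}\log3$, then gives $\Delta\le(1+o(1))(\log k)/k$. Table~\ref{tab} compares these values with Theorem~\ref{thm_single}. The orders agree in all three rows.

\begin{table}[!t]
\caption{Leading Terms for $k$ Unentangled Single Photons}\label{tab}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
\hline
Metric & Lower bound, any interferometer & Upper bound\\
\hline
$P^\star_{\rm tel}$ & $1/\sqrt{\pi k}$ & $\sqrt{2/(\pi k)}$\\
$P^\star_{\rm err}$ & $1/(8k)$ & $1/k$\\
$\Delta^\star$ & $(\log k)/(4\pi k)$ & $(\log k)/k$\\
\hline
\end{tabular}
\end{table}

\textbf{Remark 3}. The last row gives the asymptotic answer to the question of Smith and Kaplan \cite{sk}. The optimal mutual information does tend to two bits. However, the linear growth seen for $k\le4$ does not persist, and the gap is $\Theta((\log k)/k)$.

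\subsection{Optimality Among Two-Arm Analyzers}\label{twoarm}
The factor $\sqrt2$ in Table~\ref{tab} has a simple origin. On the inputs $\Phi^\pm$, both signal photons enter the same arm, and the ancilla of the other arm is idle. No two-arm analyzer can avoid this loss.

\begin{thm}\label{thm_twoarm}
The infimum of $P_{\rm tel}$ over two-arm analyzers with $k$ unentangled single photons is $(1+o(1))\sqrt{2/(\pi k)}$.
\end{thm}
\begin{proof}
The upper bound is \eqref{fourier}. For the lower bound, call the arms $c$ and $d$, and use the same letters for their detector sets. Take any sequence of analyzers. We may pass to a subsequence along which the arms hold fractions of the ancilla photons that tend to $\rho$ and $1-\rho$. Half of each signal mode goes to each arm, so $\Tr\bS=1/2$ for both detector sets.

The total count in each arm shows where the signal photons went. Let $\mathcal E_c$ and $\mathcal E_d$ be the events that both went to $c$ or both went to $d$. Only $\Psi^-$ sends one photon to each arm, so $\br=\mathbf 0$ outside $\mathcal E_c\cup\mathcal E_d$.

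On $\mathcal E_d$, the counts in arm $c$ come from its ancilla alone. Fix these counts and sum $\bmu_\bn\bmu_\bn^H$ over the counts in arm $d$. The result is a multiple of the projector onto the orthogonal complement of $\Psi^-$, whose product with $\bsig_p\otimes\bI$ has trace zero. Hence $\mathcal E_d$ contributes nothing to the conditional mean of $\br$ given the weighted count of arm $c$. It follows that $\beta_c\le\E[\|\br\|1_{\mathcal E_c}]$, and likewise for $d$. Thus $\beta\ge\beta_c+\beta_d$, and Proposition~\ref{prop_sharp} gives
\[
\liminf\sqrt k\,\beta\ge\frac1{2\sqrt{\pi\rho}}+\frac1{2\sqrt{\pi(1-\rho)}}\ge\sqrt{\frac2\pi}.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec5}
We have bounded the performance of static linear-optical Bell analyzers without any assumption on the interferometer. With $k$ ancilla photons of depth $b$, the optimal failure probability of exact teleportation is $\Theta(1/\sqrt{kb})$.

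For unentangled photons, the limit $1/\sqrt{\pi k}$ that was known for polarization-preserving circuits holds asymptotically for all circuits. The optimal error probability is $\Theta(1/k)$, and the optimal information loss is $\Theta((\log k)/k)$. Among two-arm analyzers, the Fourier circuit has the optimal constant for teleportation.

Two problems remain. One is to find the constant for general layouts, which lies between $1/\sqrt\pi$ and $\sqrt{2/\pi}$. The other is to decide whether $P^\star_{\rm amb}(k)$ tends to zero. Our results show that it cannot do so faster than $1/\sqrt{\pi k}$, while the best upper bound known to us is $109/512$ \cite{yiy}.

\appendices
\section{Proof of Proposition \ref{prop_metrics}}\label{app_metrics}
In teleportation, the outcome $\bn$ maps the unknown state to the remote qubit by the matrix $\mathbf K$ with entries $K_{ji}=\overline{(\bmu_\bn)_{ij}}/\sqrt2$. It satisfies
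\[
\mathbf K^H\mathbf K=p(\bn)\Big(\bI+\sum_pr_p\bsig_p\Big),
\]
whose least eigenvalue is $\omega=p(\bn)(1-\|\br\|)$.

The successful Kraus operators $\mathbf L_j$ of the receiver must satisfy $\mathbf L_j\mathbf K=c_j\bI$ and $\sum_j\mathbf L_j^H\mathbf L_j\preceq\bI$. Hence $\sum_j|c_j|^2\bI\preceq\mathbf K^H\mathbf K$, and the probability of this outcome followed by success is at most $\omega$. If $\omega>0$, the filter $\sqrt\omega\,\mathbf K^{-1}$ attains this value. Summing over $\bn$ gives $P_{\rm tel}=\beta$.

An unambiguous outcome has $\bmu_\bn$ proportional to a Bell state, so $\br=\mathbf 0$. Since $\|\br\|\le1$ for the other outcomes, $P_{\rm amb}\ge\beta$.

The posterior probability of a Bell state is its squared overlap with $\bmu_\bn/\|\bmu_\bn\|$. This vector has squared Schmidt coefficients $(1\pm\|\br\|)/2$. Its squared overlap with any maximally entangled state is therefore at most $1-e(\|\br\|)$, where
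\[
e(x)=\frac{1-\sqrt{1-x^2}}2\ge\frac{x^2}4 .
\]
This gives the bound on $P_{\rm err}$.

If all probabilities of a distribution are at most $1-e$, with $e\le1/2$, then its entropy is at least $h(e)$. Thus $\Delta\ge\E\,h(e(\|\br\|))$. The function $x\mapsto h(e(x))$ is increasing and convex on $[0,1]$ \cite{wootters}, and Jensen's inequality gives the bound on $\Delta$.

\section{Proof of Proposition \ref{prop_char}}\label{app_char}
Write $\bW=\bW_{\bth}$. Then $\bth^T\bff=\Gamma(\bW)=G+R$, where $G=\Gamma(\bW^{\rm anc})$ and $R$ contains all terms that involve one of the four signal modes.

\begin{lemma}\label{lem_R}
For a unit two-qubit state $\psi$ and $|\chi'\rangle=e^{\ii sG}|\chi\rangle$ with $s\in\mathbb R$,
\[
\|R(\psi\otimes\chi')\|^2\le(6+8\lambda)\|\bW\|^2 .
\]
\end{lemma}
\begin{proof}
The operator $e^{\ii sG}$ is a change of ancilla modes, so $\chi'$ has the same value of $\lambda$ as $\chi$. Write $R=R_0+R_1+R_1^\dagger$. Here $R_0$ acts within the signal modes, and $R_1$ moves a photon from a signal mode to an ancilla mode. The three resulting vectors have two, one and three photons in the signal modes, so they are orthogonal. The first has squared norm at most $4\|\bW\|^2$.

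A singular value decomposition of the off-diagonal block of $\bW$ gives $R_1=\sum_ls_ld_l^\dagger c_l$. There are at most four terms, $0\le s_l\le\|\bW\|$, the $c_l$ are orthonormal signal modes, and the $d_l$ are orthonormal ancilla modes. Then
\begin{align*}
\|R_1(\psi\otimes\chi')\|^2&=\sum_{l,l'}s_ls_{l'}\langle c_l^\dagger c_{l'}\rangle_\psi\langle d_ld_{l'}^\dagger\rangle_{\chi'},\\
\|R_1^\dagger(\psi\otimes\chi')\|^2&=\sum_{l,l'}s_ls_{l'}\langle c_lc_{l'}^\dagger\rangle_\psi\langle d_l^\dagger d_{l'}\rangle_{\chi'}.
\end{align*}
Each sum is the trace of a product of two positive semidefinite matrices. The signal matrices, including the factors $s_ls_{l'}$, have traces at most $2\|\bW\|^2$ and $6\|\bW\|^2$. The ancilla matrices have norms at most $1+\lambda$ and $\lambda$. The three contributions add up to at most $(4+2(1+\lambda)+6\lambda)\|\bW\|^2$.
\end{proof}

The total photon number is fixed, so all operators act on a finite-dimensional space. Two applications of Duhamel's formula give
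\begin{align*}
e^{\ii(G+R)}={}&e^{\ii G}+\ii\int_0^1e^{\ii(1-s)G}Re^{\ii sG}\,ds\\
&-\int_0^1\!\!\int_0^se^{\ii(1-s)G}Re^{\ii(s-s')(G+R)}Re^{\ii s'G}\,ds'\,ds .
\end{align*}
Compress this identity to the two-qubit space, and recall that $G$ acts only on the ancilla. The first term becomes $\varphi(\bth)\bI$. In the second term only the part of $R$ that keeps one photon in each of $A$ and $B$ survives. That term becomes $\ii\varphi(\bth)(\bW^A\otimes\bI+\bI\otimes\bW^B)$.

In the third term the middle factor is unitary, and the domain of integration has area $1/2$. We apply the Cauchy--Schwarz inequality and then Lemma~\ref{lem_R} on both sides. The compression $\mathbf Y$ of this term thus satisfies $\|\mathbf Y\|\le(3+4\lambda)\|\bth\|^2$.

By \eqref{basic} and \eqref{Sformula}, the first two terms contribute $\ii\varphi(\bth)\bS\bth$ to $\E[\br\,e^{\ii\bth^T\bff}]$. For any unit vector $\mathbf e\in\mathbb C^3$, the matrix $\sum_pe_p\bsig_p\otimes\bI$ has Frobenius norm $2$, and hence trace norm at most $4$. The contribution of $\mathbf Y$ in \eqref{basic} therefore has Euclidean norm at most $\|\mathbf Y\|$. This proves \eqref{char}.

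\section{Proof of Proposition \ref{prop_circuit}}\label{app_circuit}
Each arm has $MN-1$ ancilla sites with two photons each, and every block has at most $M$ sites. This gives the photon number and the depth.

\subsubsection{Reduction to One Arm}
After the first beam splitter, $\Psi^-$ has one photon in each arm. The state $\Psi^+$ has one $H$ photon and one $V$ photon in the same arm. The state $\alpha HH+\alpha'VV$ becomes an equal superposition, over the two arms, of $\alpha|2,0\rangle+\alpha'|0,2\rangle$.

The ancilla of an arm has a fixed total photon number and an even number of $H$ photons, and the Fourier transform preserves both counts. Hence $\Psi^+$ and $\Psi^-$ are always identified unambiguously. In the remaining case, the outcome shows which arm received the signal, and the counts in the other arm do not depend on $(\alpha,\alpha')$. It therefore suffices to study one arm with the two inputs
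\[
|u\rangle=|2,0\rangle|\chi\rangle,\qquad |v\rangle=|0,2\rangle|\chi\rangle ,
\]
where $|\chi\rangle$ is now the ancilla of that arm. Put $u_\bn=\langle\bn|u\rangle$ and $v_\bn=\langle\bn|v\rangle$. Then
\begin{align}
\beta&=\tfrac14\sum_\bn\big||u_\bn|^2-|v_\bn|^2\big|,\label{betaarm}\\
P_{\rm err}&=\tfrac18\sum_\bn\min_\pm|u_\bn\pm v_\bn|^2 .\label{errarm}
\end{align}
Outcomes with $u_\bn=\pm v_\bn$ contribute to neither sum.

Both $|u\rangle$ and $|v\rangle$ are sums of configurations that assign $H$ or $V$ to every site. Each configuration has amplitude $2^{-(L+N-1)/2}$. An outcome reveals the number of $H$ sites, which we write as $\eta+M\nu$ with $0\le\eta<M$. Moreover, $|\bn\rangle$ is a joint eigenvector of all translations of the sites, because the Fourier transform diagonalizes them.

\subsubsection{Outcomes With $\eta\ne0$}
Every row $t\ne0$ has $0$ or $M$ sites of type $H$, so row $0$ has exactly $\eta$. In $|v\rangle$, the blocks of row $0$ then spell the binary digits of $\eta$. In $|u\rangle$, they spell those of $\eta-1$.

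Let $2^{j-1}$ be the lowest nonzero binary digit of $\eta$. In $|u\rangle$, the sites $s<2^{j-1}$ of row $0$ are $H$ and block $j$ is $V$. In $|v\rangle$ it is the other way around, and the higher blocks agree. The translation that flips the digit $2^{j-1}$ of $s$ exchanges these two configurations. It also preserves the state of every other row. Since it has order two, $u_\bn=\pm v_\bn$.

\subsubsection{Outcomes With $\eta=0$}
Now every row is constant. Let $|\mathcal T\rangle$ be the configuration whose $H$ rows form the set $\mathcal T\subset\mathbb Z_N$, and put
\[
|D_\nu\rangle=2^{-(L+N-1)/2}\sum_{|\mathcal T|=\nu}|\mathcal T\rangle .
\]
The relevant part of $|u\rangle$ consists of the terms with $0\in\mathcal T$, and that of $|v\rangle$ consists of the other terms.

The vector $|D_\nu\rangle$ is invariant under the cyclic shift of the rows. If $|\bn\rangle$ is not invariant, then $u_\bn+v_\bn=\langle\bn|D_\nu\rangle=0$. If it is invariant, then averaging over the $N$ shifts gives
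\[
u_\bn=\frac\nu N\langle\bn|D_\nu\rangle,\qquad v_\bn=\frac{N-\nu}N\langle\bn|D_\nu\rangle .
\]
The sum of $|\langle\bn|D_\nu\rangle|^2$ over these outcomes is $\|D_\nu\|^2=(2/M)\binom N\nu2^{-N}$. Substituting into \eqref{betaarm} and \eqref{errarm}, we obtain
\[
\beta=\frac{\E|\Sigma_N|}{2MN},\qquad P_{\rm err}=\frac{\E\Sigma_N^2}{4MN^2}.
\]
Since $\E\Sigma_N^2=N$ and $P_{\rm tel}=\beta$, this proves \eqref{circuit}.

\section{Proof of Proposition \ref{prop_clt}}\label{app_clt}
Let $z_1,\dots,z_k$ be independent and uniform on the unit circle. In this appendix, $\E$ refers to $\bz=(z_1,\dots,z_k)^T$, and $\partial_j$ is the derivative with respect to the angle of $z_j$. All implied constants depend only on $\tau$. We use the elementary bound
\begin{equation}\label{khin}
\E\Big|\sum_jc_jz_j\Big|^4\le2\Big(\sum_j|c_j|^2\Big)^2 .
\end{equation}

\begin{lemma}\label{lem_quad}
Let $\mathbf T$ be a Hermitian $k\times k$ matrix, and put $y_i=\bar z_i(\mathbf T\bz)_i$. Then:
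\begin{enumerate}
\item $\bz^H\mathbf T\bz$ has mean $\Tr\mathbf T$ and variance $\|\mathbf T\|_F^2-\sum_iT_{ii}^2\le k\|\mathbf T\|^2$;
\item $\sum_iy_i^2$ has mean $\sum_iT_{ii}^2$ and variance at most $24k\|\mathbf T\|^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $\bar z_iz_j$ with $i\ne j$ are orthonormal and have mean zero. This gives the first claim, which is the unit-kurtosis case of the usual fourth-moment formula for quadratic forms (cf.\ \cite[Prop.~2]{zhang}).

We have $y_i=T_{ii}+\bar z_i\sum_{j\ne i}T_{ij}z_j$. Averaging over $z_i$ gives $\E y_i^2=T_{ii}^2$. Next,
\[
\partial_j\sum_iy_i^2=-2\ii y_j^2+2\ii z_j\sum_iy_i\bar z_iT_{ij}.
\]
The squared norm of this gradient is at most $8\sum_j|y_j|^4+8\|\mathbf T\|^2\sum_i|y_i|^2$. By \eqref{khin}, its mean is at most $24k\|\mathbf T\|^4$. The Poincar\'e inequality on the torus, $\Var F\le\E\|\nabla F\|^2$, completes the proof.
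\end{proof}

Put $t=\tau/\sqrt k$. Let $\mathbf B$, $\mathbf D$ and $\mathbf Z$ be the $\mathcal O\times\mathcal O$ blocks of $\bW$, $\bW^2$ and $e^{\ii t\bW}$, respectively. All three have norm at most one, and $g=\Tr\mathbf B$. By \eqref{varexact},
\begin{equation}\label{vsplit}
v=v_1+v_2,\quad v_1=\Tr\mathbf D-\sum_iB_{ii}^2,\quad v_2=\sum_{i\ne j}|B_{ij}|^2 ,
\end{equation}
and $v_1\ge0$.

\subsubsection{Representation of the Permanent}
The amplitude $\langle\chi|e^{\ii t\Gamma(\bW)}|\chi\rangle$ is the permanent of $\mathbf Z$ \cite{scheel}. We use Gurvits's estimator \cite{gurvits,ah},
\[
\operatorname{per}\mathbf Z=\E X,\qquad X=\prod_{i=1}^k\bar z_i(\mathbf Z\bz)_i .
\]
It holds because only the terms indexed by permutations survive the expectation. By the inequality of arithmetic and geometric means, $|X|\le(\|\mathbf Z\bz\|^2/k)^{k/2}\le1$.

\subsubsection{Expansion of the Product}
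Write $X=\prod_i(1+\xi_i)$, with $\xi_i=\bar z_i((\mathbf Z-\bI)\bz)_i$. Taylor's theorem gives
\begin{align*}
&\|\mathbf Z-\bI\|\le|t|,\qquad\|\mathbf Z-\bI-\ii t\mathbf B\|\le t^2/2,\\
&\|\mathbf Z-\bI-\ii t\mathbf B+t^2\mathbf D/2\|\le|t|^3/6 .
\end{align*}
By \eqref{khin}, $\E\sum_i|\xi_i|^3\le k(2t^4)^{3/4}=O(k^{-1/2})$. With probability tending to one, all $|\xi_i|$ are thus at most $1/2$, and then
\[
\Big|\sum_i\Big[\ln(1+\xi_i)-\xi_i+\tfrac12\xi_i^2\Big]\Big|\le\sum_i|\xi_i|^3 .
\]
Let $y_i=\bar z_i(\mathbf B\bz)_i$. Since $\|\bz\|^2=k$, the Taylor bounds also give
\begin{align*}
\sum_i\xi_i&=\ii t\,\bz^H\mathbf B\bz-\tfrac{t^2}2\bz^H\mathbf D\bz+O(|t|^3k),\\
\sum_i\xi_i^2&=-t^2\sum_iy_i^2+O(|t|^3k),
\end{align*}
where $|t|^3k=O(k^{-1/2})$.

By Lemma~\ref{lem_quad}, $t^2\bz^H\mathbf D\bz$ and $t^2\sum_iy_i^2$ have standard deviations $O(k^{-1/2})$, so they may be replaced by their means. Put $Q=\bz^H\mathbf B\bz-g$. We conclude that
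\[
e^{-\ii tg}X-e^{\ii tQ-t^2v_1/2}\to0
\]
in probability, uniformly in $\bW$. Both terms have modulus at most one. Hence
\begin{equation}\label{perQ}
e^{-\ii tg}\operatorname{per}\mathbf Z=e^{-t^2v_1/2}\,\E e^{\ii tQ}+o(1).
\end{equation}

\subsubsection{The Quadratic Form}
The last step is an integration by parts in the manner of Stein's method \cite{chatterjee}. Let $\mathbf T$ be $\mathbf B$ with its diagonal set to zero, so that $\|\mathbf T\|\le2$ and $Q=\bz^H\mathbf T\bz$. Redefine $y_i=\bar z_i(\mathbf T\bz)_i$. Then $\sum_j\partial_j^2Q=-2Q$ and $\partial_jQ=2\operatorname{Im}y_j$. Therefore
\[
\|\nabla Q\|^2=2\,\bz^H\mathbf T^2\bz-2\operatorname{Re}\sum_jy_j^2 .
\]
By Lemma~\ref{lem_quad}, this has mean $2v_2$ and standard deviation $O(\sqrt k)$. For $\zeta(s)=\E e^{\ii sQ}$, integration by parts on the torus gives
\[
\zeta'(s)=-\tfrac s2\,\E\big[\|\nabla Q\|^2e^{\ii sQ}\big]=-sv_2\,\zeta(s)+O(|s|\sqrt k).
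\]
Since $\zeta(0)=1$ and $v_2\ge0$, it follows that $\zeta(t)=e^{-t^2v_2/2}+O(t^2\sqrt k)$. The error is $O(k^{-1/2})$. Combining this with \eqref{vsplit} and \eqref{perQ} proves the proposition.

\section{Proof of Proposition \ref{prop_sharp}}\label{app_sharp}
Let $\Lambda=\liminf\sqrt k\,\beta_{\mathcal R}$. We may assume that $\Lambda$ is finite and, after passing to a subsequence, that it is a limit.

Define $\mathbf g_k\in\mathbb R^3$ and a real symmetric matrix $\bC_k\succeq0$ by
\[
\bth^T\mathbf g_k=\langle\chi|\Gamma(\bW_{\bth}^{\rm anc})|\chi\rangle,\quad
\bth^T\bC_k\bth=\tfrac1k\Var_\chi\Gamma(\bW_{\bth}^{\rm anc}).
\]
For $i\in\mathcal O$ we have $((\bW_p^{\rm anc})^2)_{ii}\le(\bW_p^2)_{ii}$. By \eqref{varbound} and Proposition~\ref{prop_inv}, it follows that $\Tr\bC_k\le2\kappa_{\mathcal R}/k$. Along a further subsequence, $\bC_k$ and $\bS$ converge to positive semidefinite matrices $\bC$ and $\bS_\infty$. They satisfy $\Tr\bC\le2\rho$ and $\Tr\bS_\infty=s$.

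Consider the $\mathbb R^3$-valued measure
\[
\bm\nu_k(\mathcal A)=\sqrt k\,\E\big[\br\,1\{(\bff-\mathbf g_k)/\sqrt k\in\mathcal A\}\big].
\]
Its total variation is $\sqrt k\,\beta_{\mathcal R}$, so its Fourier transform $\hat{\bm\nu}_k$ is bounded uniformly in $k$. Apply Proposition~\ref{prop_char} at $\bth/\sqrt k$, with $\lambda=1$, and then Proposition~\ref{prop_clt} with $\tau=\|\bth\|$. For each fixed $\bth$, this gives
\begin{align*}
\hat{\bm\nu}_k(\bth)&=\ii e^{-\ii\bth^T\mathbf g_k/\sqrt k}\varphi(\bth/\sqrt k)\,\bS\bth+O(\|\bth\|^2/\sqrt k)\\
&\longrightarrow\ii\,\bS_\infty\bth\,e^{-\bth^T\bC\bth/2}.
\end{align*}

Fix $\varepsilon>0$. Put $\bC_\varepsilon=\bC+\varepsilon\bI$, and let $\gamma$ be the density of a centered Gaussian vector $\mathbf y$ with covariance $\bC_\varepsilon$. Convolve $\bm\nu_k$ with the centered Gaussian law of covariance $\varepsilon\bI$. The result has a density whose $L^1$ norm is at most $\sqrt k\,\beta_{\mathcal R}$. By Fourier inversion and dominated convergence, this density converges at every point $\mathbf x\in\mathbb R^3$ to
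\[
-\bS_\infty\nabla\gamma(\mathbf x)=\bS_\infty\bC_\varepsilon^{-1}\mathbf x\,\gamma(\mathbf x).
\]
Fatou's lemma now gives $\Lambda\ge\E\|\bS_\infty\bC_\varepsilon^{-1}\mathbf y\|$.

Every centered Gaussian vector $\mathbf v$ satisfies $\E\|\mathbf v\|\ge\sqrt{2/\pi}\,(\E\|\mathbf v\|^2)^{1/2}$. To see this, normalize and diagonalize the covariance, and use the inequality $(\sum_jc_jx_j^2)^{1/2}\ge\sum_jc_j|x_j|$ for weights $c_j\ge0$ with sum one. Together with the Cauchy--Schwarz inequality for the trace, this yields
\begin{align*}
\Lambda&\ge\sqrt{\frac2\pi}\,\big(\Tr\bS_\infty\bC_\varepsilon^{-1}\bS_\infty\big)^{1/2}\\
&\ge\sqrt{\frac2\pi}\,\frac{\Tr\bS_\infty}{\sqrt{\Tr\bC_\varepsilon}}\ge\sqrt{\frac2\pi}\,\frac s{\sqrt{2\rho+3\varepsilon}} .
\end{align*}
Letting $\varepsilon\to0$ completes the proof.

\end{document}
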